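\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\rar}{\rightarrow}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cP}{\mathcal{P}_{[0,n]}}
\newcommand{\cPJ}{\mathring{\mathcal{P}}^{J}_{[0,n]}}
\newcommand{\CFB}{C^{FB}_{A^n\rar B^n}}

\begin{document}

\title{Information Structures for Feedback Capacity with Channel Memory and Transmission Cost:\\ A Proof by One Chain Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Finite Transmission Feedback Information (FTFI) capacity is the supremum of directed information over a finite horizon. Suppose that the channel depends on the current input and the last $M$ outputs, and the transmission cost on the current input and the last $K$ outputs. A theorem of Kourtellaris and Charalambous states that input distributions depending on the last $J=\max\{M,K\}$ outputs suffice, and that
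\[
\CFB(\kappa)=\sup\ \sum_{i=0}^n I(A_i;B_i|B_{i-J}^{i-1}),
\]
where the supremum is over the distributions $\{\bP_{A_i|B_{i-J}^{i-1}}\}$ which meet the cost constraint.

A short proof is given for arbitrary Polish alphabets, time-varying channels and costs, and finite or infinite $M$ and $K$. It consists of one application of the chain rule for mutual information, and the classical replacement of a strategy by a Markov strategy with the same one-step distributions. It needs no variational equality, dynamic programming, entropy or Lagrange multiplier. The duality hypothesis of the original theorem is removed, and the information gained by the replacement is found exactly.
\end{abstract}

\section{Introduction}
Consider a channel with inputs $A_0,\ldots,A_n$, outputs $B_0,\ldots,B_n$ and noiseless feedback. Its FTFI capacity is the supremum of the directed information \cite{massey} available within an average cost budget $\kappa$,
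\begin{equation}
\CFB(\kappa)\triangleq\sup_{\cP(\kappa)} I(A^n\rar B^n),\qquad
I(A^n\rar B^n)\triangleq\sum_{i=0}^n I(A^i;B_i|B^{i-1}). \label{cap}
\end{equation}
Under the conditions of a coding theorem, such as those in \cite{tm}, the limit of this quantity per channel use is the feedback capacity.

The variables of problem (\ref{cap}) are conditional distributions $P_i(da_i|a^{i-1},b^{i-1})$, whose arguments grow with time. The part of the past that has to be retained is called the \emph{information structure}. For a memoryless channel with a cost on the input symbol, nothing has to be retained, because any input can be replaced by independent symbols with the same marginals. The main theorem of Kourtellaris and Charalambous \cite{kc} is the counterpart of this fact for channels and costs which depend on past outputs. The objective here is to prove that theorem, in its full generality, with about as little work as the memoryless case requires.

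\subsection{Literature Review}
For finite alphabets and unit memory, the optimality of Markov inputs goes back to Berger and Ying \cite{by}, and Chen and Berger \cite{cb} analyzed the resulting capacity problem by dynamic programming.

Kourtellaris and Charalambous \cite{kc} treat Polish alphabets, arbitrary memory and transmission costs. They first remove the dependence on past inputs by stochastic optimal control. They then bound directed information by a variational equality from \cite{cs}, apply stochastic optimal control again to remove the remote outputs, and supply a matching lower bound. Their statements with costs assume Lagrange duality. Their paper \cite{ck} carries the control approach over to channels with memory on past inputs.

Shorter arguments are known for finite alphabets. Sabag, Permuter and Pfister \cite{spp} obtain upper bounds from $H(B_i|B^{i-1})\le H(B_i|S_i)$, where $S_i$ is a recursively updated function of the past outputs. They obtain lower bounds from inputs that make $B_i$ and $B^{i-1}$ conditionally independent given $S_i$. For unit memory, Shemuel, Sabag and Permuter \cite[Lemma~5]{ssp} show by induction that the one-step joint distributions are determined by the distributions of the input given the previous output. The closest argument to the present one is that of Atay, Levin, Chandrasekaran and Kostina \cite[Appendix~A]{alck}. They obtain the unit memory formula from two opposite inequalities, using the same replacement of the input and the same induction as below. In Markov decision theory this replacement is due to Derman and Strauch \cite{ds}, and to Strauch \cite{strauch} for Borel spaces.

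Also for finite alphabets, Wu, Chen and G\"und\"uz \cite{wcg} include a long-run reward constraint. The survey \cite[Section~4.2.1]{survey} presents the unit memory case and notes its extension to bounded memory.

\subsection{Discussion of the Main Result and Methodology}
The channels and transmission costs have the form
\begin{equation}
\bP_{B_i|B^{i-1},A^i}=Q_i(db_i|b_{i-M}^{i-1},a_i),\qquad \gamma_i(a_i,b_{i-K}^{i-1}),\qquad M,K\in\{0,1,\ldots\}\cup\{\infty\}. \label{model}
\end{equation}
A window of length $0$ is empty, and a window of length $\infty$ is the entire past $b^{i-1}$. In \cite{kc}, infinite memory is called Class~A and finite memory Class~B. The problem without cost is the case $\gamma_i=0$, $K=0$. Theorem~\ref{main} covers all combinations at once, as follows.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
Channel & Transmission cost & $J$ & Statement in \cite{kc}\\
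\hline
Class A & none, Class A or Class B & $\infty$ & Theorem III.1\\
Class B & none & $M$ & Theorem III.3, Part A\\
Class B & Class B & $\max\{M,K\}$ & Theorem III.3, Part B\\
Class B & Class A & $\infty$ & Theorem III.3, Part C\\
\hline
\end{tabular}
\end{center}

Let $S_i=B_{i-J}^{i-1}$. For every input, the chain rule splits $I(A_i;B_i|S_i)$ into the $i$th term of directed information and the remainder $I(B^{i-1};B_i|S_i)$. The replacement of Derman and Strauch keeps the total and the cost fixed, and makes the remainder zero. So the whole remainder becomes directed information.

Both tools are old. The contribution is the observation that together they prove the entire theorem. In comparison with \cite{kc}, the two control problems, the variational equality, the duality hypothesis and the distinction between classes all disappear. In comparison with the finite alphabet proofs, which are already short, the saving is smaller. Their induction is kept, but one equality takes the place of their upper and lower bounds, and it eliminates past inputs and remote outputs in the same line.

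Nothing is subtracted in this equality, so it needs no finiteness assumption. Differences of entropies do not have this property. For example, if a binary input is added to independent integer noise of infinite entropy, directed information is finite, while its expression through output entropies is $\infty-\infty$.

\section{Directed Information and Definition of the Extremum Problem}
This section fixes the notation and lists the textbook facts that the proof uses.

\subsection{Basic Notions of Probability and Information}
All random variables take values in Polish spaces, so conditional distributions exist as stochastic kernels. With $D(\cdot\|\cdot)$ denoting relative entropy, conditional mutual information is
\begin{equation}
I(X;Y|Z)\triangleq\bE\Big\{D\big(\bP_{Y|X,Z}(\cdot|X,Z)\,\big\|\,\bP_{Y|Z}(\cdot|Z)\big)\Big\}
=\bE\Big\{\log\frac{d\bP_{Y|X,Z}(\cdot|X,Z)}{d\bP_{Y|Z}(\cdot|Z)}(Y)\Big\}. \label{cmi}
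\end{equation}
The last expression is read as $+\infty$ if absolute continuity fails with positive probability. The first fact below is the tower property of conditional expectation. For the other two, see \cite{wyner,gray}.
\begin{itemize}
\item[(F1)] If $Z$ is a measurable function of $X$, and $\bP_{Y|X}$ depends on $X$ only through $Z$, then it is also a version of $\bP_{Y|Z}$.
\item[(F2)] $I(X;Y|Z)\in[0,\infty]$, and it is zero if and only if $\bP_{Y|X,Z}=\bP_{Y|Z}$ almost surely.
\item[(F3)] (Chain rule) $I(X,X';Y|Z)=I(X;Y|X',Z)+I(X';Y|Z)$, as an equality in $[0,\infty]$.
\end{itemize}

\subsection{FTFI Capacity}
{\bf Channel and Input Distributions.} The input and output alphabets $\mathbb A_i$, $\mathbb B_i$ are Polish spaces. Write $A^i=(A_0,\ldots,A_i)$ and $B^i=(\ldots,B_{-1},B_0,\ldots,B_i)$. The initial data $B^{-1}$ have an arbitrary fixed distribution $\mu$. An \emph{input} is a sequence of stochastic kernels $P=\{P_i(da_i|a^{i-1},b^{i-1}):i=0,\ldots,n\}$, and $\cP$ is the set of all inputs. Together with the channel in (\ref{model}), an input defines the joint distribution
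\begin{equation}
\bP^P(da^n,db^n)\triangleq\mu(db^{-1})\otimes\bigotimes_{i=0}^n\Big(P_i(da_i|a^{i-1},b^{i-1})\otimes Q_i(db_i|b_{i-M}^{i-1},a_i)\Big). \label{joint}
\end{equation}
Expectation and information under this distribution are denoted by $\bE^P$ and $I^P$.

{\bf Transmission Cost.} The functions $\gamma_i$ are measurable and nonnegative. For $\kappa\in[0,\infty)$, the feasible set in (\ref{cap}) is
\begin{equation}
\cP(\kappa)\triangleq\Big\{P\in\cP:\ \frac1{n+1}\sum_{i=0}^n\bE^P\big\{\gamma_i(A_i,B_{i-K}^{i-1})\big\}\le\kappa\Big\}.
\end{equation}

\begin{definition}[State and inputs of memory $J$]
Let $J\triangleq\max\{M,K\}$. The state at time $i$ is $S_i\triangleq B_{i-J}^{i-1}$. The set $\cPJ$ consists of the inputs of the form $\pi=\{\pi_i(da_i|s_i):i=0,\ldots,n\}$, and $\cPJ(\kappa)\triangleq\cPJ\cap\cP(\kappa)$.
\end{definition}

Since $J\ge M$ and $J\ge K$, the channel and the cost can be written as $Q_i(db_i|s_i,a_i)$ and $\gamma_i(a_i,s_i)$. For every $J$, including $0$ and $\infty$, the state $S_i$ is a function of $B^{i-1}$, and $S_{i+1}$ is a function of $(S_i,B_i)$.

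\section{Characterization of FTFI Capacity}

\subsection{Channels and Transmission Costs of Class A or B}
Parts A and C below are the theorem of \cite{kc}, without its duality hypothesis. Part B connects them.

\begin{theorem}[Information structure and FTFI capacity]\label{main}
For any channel and transmission cost of the form (\ref{model}), the following hold.

{\bf Part A.} Let $\pi\in\cPJ$. Then, for $i=0,\ldots,n$,
\begin{align}
\bP^\pi(ds_i,da_i,db_i)&=\bP^\pi(ds_i)\otimes\pi_i(da_i|s_i)\otimes Q_i(db_i|s_i,a_i), \label{triple}\\
\bP^\pi(db_i|b^{i-1})&=\nu_i^\pi(db_i|s_i)\triangleq\int_{\mathbb A_i}Q_i(db_i|s_i,a_i)\,\pi_i(da_i|s_i). \label{nu}
\end{align}
In particular, for finite $J$ the output is Markov of order $J$. Moreover,
\begin{equation}
I^\pi(A^n\rar B^n)=\sum_{i=0}^n I^\pi(A_i;B_i|S_i)=\sum_{i=0}^n\bE^\pi\Big\{\log\frac{dQ_i(\cdot|S_i,A_i)}{d\nu_i^\pi(\cdot|S_i)}(B_i)\Big\}. \label{value}
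\end{equation}

{\bf Part B.} Let $P\in\cP$, and define its replacement $\pi\in\cPJ$ by taking for $\pi_i$ any version of $\bP^P_{A_i|S_i}$. Then $P$ and $\pi$ have the same expected cost at each time, and
\begin{equation}
I^\pi(A^n\rar B^n)=I^P(A^n\rar B^n)+\sum_{i=0}^n I^P(B^{i-1};B_i|S_i). \label{gain}
\end{equation}

{\bf Part C.} For every $\kappa$,
\begin{equation}
\CFB(\kappa)=\sup_{\pi\in\cPJ(\kappa)}\ \sum_{i=0}^n I^\pi(A_i;B_i|B_{i-J}^{i-1}). \label{char}
\end{equation}
If the supremum in (\ref{cap}) is attained, then it is attained in $\cPJ(\kappa)$.
\end{theorem}

\begin{proof}
Under any input, $Q_i(\cdot|S_i,A_i)$ is the conditional distribution of $B_i$ given $(A^i,B^{i-1})$, and hence, by (F1), given $(S_i,A_i)$. Therefore
\begin{equation}
I(A_i;B_i|S_i)\overset{(\alpha)}{=}I(A^i,B^{i-1};B_i|S_i)\overset{(\beta)}{=}I(A^i;B_i|B^{i-1})+I(B^{i-1};B_i|S_i), \label{key}
\end{equation}
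where $(\alpha)$ is definition (\ref{cmi}) and $(\beta)$ is the chain rule. Both use that $S_i$ is a function of $B^{i-1}$.

Part A. Under $\pi$, the kernel $\pi_i(da_i|S_i)\otimes Q_i(db_i|S_i,a_i)$ is the conditional distribution of $(A_i,B_i)$ given the whole past. By (F1), it is also their conditional distribution given $B^{i-1}$, and given $S_i$. This proves (\ref{triple}) and (\ref{nu}), and makes the last term of (\ref{key}) zero. Summing (\ref{key}) over $i$ gives (\ref{value}).

Part B. By the choice of $\pi_i$, the same kernel is the conditional distribution of $(A_i,B_i)$ given $S_i$ under $P$. So if $S_i$ has the same distribution under $P$ and $\pi$, then so do the triple $(S_i,A_i,B_i)$ and its function $S_{i+1}$. The distribution of $S_0$ is fixed by $\mu$, so this holds for every $i$. The expected cost at time $i$ and the left side of (\ref{key}) depend only on the distribution of the triple, so they agree under $P$ and $\pi$. Summing (\ref{key}) under $P$ and using (\ref{value}) gives (\ref{gain}).

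Part C. By Part B and (F2), the replacement of a feasible input is feasible and has at least as much directed information. Its directed information is given by (\ref{value}).
\end{proof}

\begin{remark}[Relation to the derivation in \cite{kc}]\hfill

(a) In \cite[Lemma~III.1]{kc}, the capacity is bounded by a supremum over inputs for each fixed auxiliary output distribution. That distribution is then made to depend on the input inside the supremum, which amounts to exchanging an infimum and a supremum. No such exchange occurs above, since each input is compared with its own replacement before any supremum is taken.

(b) The statements with costs in \cite{kc} assume that
\[
\CFB(\kappa)=\inf_{\lambda\ge0}\ \sup_{P\in\cP}\Big\{I^P(A^n\rar B^n)-\lambda\sum_{i=0}^n\big(\bE^P\{\gamma_i\}-\kappa\big)\Big\}.
\]
This assumption is not automatic. Take the noiseless channel on $\{0,1,2,\ldots\}$, let the symbol $0$ cost $1$ and every other symbol cost $2$, and let $\kappa=1$. The left side is $0$. The right side is $\infty$, because the cost is bounded and the input entropy is not. Theorem~\ref{main} does not need the assumption.
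\end{remark}

\subsection{Implications for Maximizing Distributions}
The proof of the main theorem is complete. Because (\ref{gain}) is an equality, it also describes all maximizers. Conditions of the same kind appear, for finite alphabets and unit memory, in the proof of \cite[Theorem~2]{zcw}.

\begin{corollary}[Characterization of all maximizers]\label{cor}
Suppose $\CFB(\kappa)<\infty$. An input $P\in\cP(\kappa)$ attains the supremum in (\ref{cap}) if and only if its replacement attains the supremum in (\ref{char}) and $\bP^P_{B_i|B^{i-1}}=\bP^P_{B_i|S_i}$ almost surely for $i=0,\ldots,n$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, $I^P(A^n\rar B^n)\le I^\pi(A^n\rar B^n)\le\CFB(\kappa)<\infty$. Thus $P$ is optimal exactly when $\pi$ is optimal and the sum in (\ref{gain}) is zero. Now apply (F2).
\end{proof}

\begin{remark}[Generalizations]
Theorem~\ref{main} and its proof are unchanged if $S_i$ is any Polish-valued measurable function of $B^{i-1}$ that obeys a measurable recursion $S_{i+1}=f_i(S_i,B_i)$, as in \cite{spp}, provided the channel and the cost depend on the past only through $S_i$. The cost constraint may be replaced by any family of constraints on the distributions of the triples $(S_i,A_i,B_i)$. This includes several budgets, almost sure constraints, and costs that involve the current output. The initial data may also include past inputs.
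\end{remark}

\section{Application Example: A Scalar Gaussian Linear Channel}
The statement that the maximization occurs in $\cPJ(\kappa)$ has the meaning given in Part C. This example shows that it cannot be strengthened to say that every maximizer lies in that set.

Take the stable scalar model with an input power constraint from \cite[Section~IV]{kc},
\[
B_i=cB_{i-1}+A_i+V_i,\qquad \gamma_i=a_i^2,\qquad |c|<1,\quad\kappa>0.
\]
The initial data are zero, and each $V_i\sim N(0,1)$ is independent of $(A^i,B^{i-1})$. Here $J=1$. The Gaussian maximum entropy bound gives $I(A_i;B_i|B_{i-1})\le\frac12\log(1+\bE\{A_i^2\})$. By (\ref{char}) and concavity of the logarithm, the capacity is at most $\frac{n+1}{2}\log(1+\kappa)$. Independent $N(0,\kappa)$ inputs attain this value.

Now let $n=1$, and use the error-correcting step of Schalkwijk and Kailath \cite{sk},
\[
A_0\sim N(0,\kappa),\qquad A_1=\sqrt{1+\kappa}\,\Big(A_0-\frac{\kappa}{1+\kappa}B_0\Big)=\frac{A_0-\kappa V_0}{\sqrt{1+\kappa}}.
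\]
The pair $(A_1,B_0)$ is jointly Gaussian and uncorrelated, and $A_1$ has variance $\kappa$. So the replacement of this input is the optimal independent $N(0,\kappa)$ input. The condition on the output in Corollary~\ref{cor} holds because, for $i=0,1$, the state determines the whole past output. Hence this input is optimal. However, the distribution of $A_1$ given $(A_0,B_0)$ is a point mass, whereas its distribution given $B_0$ is $N(0,\kappa)$. The input therefore does not belong to $\cPJ$, even after a change on a null set.

\section{Conclusion}
For channels and costs with memory on past outputs, drawing each input from its conditional distribution given the last $\max\{M,K\}$ outputs preserves the cost and each $I(A_i;B_i|S_i)$. By the chain rule, it raises directed information by exactly the dependence of the outputs on their more remote past. This proves the theorem of Kourtellaris and Charalambous for all of their channel and cost classes, on Polish alphabets, with no duality or finiteness assumption. Since (\ref{char}) holds at every horizon, its two sides also have the same lower limit per channel use, which is their characterization of feedback capacity.

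\end{document}
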